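\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\w}{\wedge}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\scal}{scal}

\title[A complete obstruction to limiting Carleman weights]{A complete obstruction to the existence of limiting Carleman weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

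\begin{abstract}
We give a necessary and sufficient condition for a Riemannian manifold of any dimension $n\ge3$ to admit a limiting Carleman weight near a point of an open and dense set. One reflection must preserve the Weyl tensor (the Cotton tensor if $n=3$) and its first few covariant derivatives for a canonical metric in the conformal class. The condition involves $4$ derivatives of the metric if $n=3$, $5$ if $n=4$, and $n$ if $n\ge5$, and all these numbers are optimal. It is equivalent to the vanishing of a single scalar conformal invariant. We also find all the weights, and we show that no condition on the Taylor series of the metric can settle the question at every point.
\end{abstract}

\maketitle

\section{Introduction}

In the anisotropic Calder\'on problem one tries to recover a Riemannian metric, or a potential on a known Riemannian manifold, from the Dirichlet-to-Neumann map. Dos Santos Ferreira, Kenig, Salo and Uhlmann \cite{DKSU} extended the method of complex geometrical optics to a class of manifolds that carry a \emph{limiting Carleman weight} (LCW). Their approach also leads to reconstruction \cite{KSU} and stability \cite{CS}. (A general uniqueness theorem for smooth metrics has recently been announced in \cite{OAI}; we do not use it.) The following description of LCW's can be taken as their definition. All metrics in this paper are smooth, and $n\ge3$.

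\begin{thm}[{\cite[Theorem 1.2 and Section 2]{DKSU}; see also \cite[Lemma 2.1]{AFGS}}]\label{DKSU}
A function $\varphi$ without critical points is an LCW for $g$ if and only if $|\nabla\varphi|^{-2}\nabla\varphi$ is a conformal Killing field. Equivalently, near each point there are coordinates $(t,y)$ with $t=\varphi$ in which $g=c(t,y)\,(dt^2+g_0(y))$.
\end{thm}

One would like to read off from the curvature of $g$ whether such coordinates exist. Angulo-Ardoy, Faraco, Guijarro and Ruiz found a necessary condition in terms of the Weyl tensor $W$ and the Cotton--York tensor $CY$.

\begin{thm}[{\cite[Theorems 1.3 and 1.6]{AFGR}}]\label{AFGR}
Let $\varphi$ be an LCW and $v=\nabla\varphi(p)$. If $n\ge4$, then $W_p(v\w v^\perp)\subset v\w v^\perp$. If $n=3$, then $CY_p(v,v)=0$ and $CY_p$ vanishes on $v^\perp\times v^\perp$.
\end{thm}

A vector with this property is called an \emph{eigenflag} vector. Generic metrics have no local LCW's \cite{LS,An}, and the condition in Theorem \ref{AFGR} is not sufficient \cite{AFG,AFGS}. The closest results to ours are those of Angulo-Ardoy, Faraco and Guijarro \cite{AFG}. They give a test for a \emph{prescribed} line field to come from an LCW, and use it to decide the local problem in dimension $3$ where $CY\ne0$. In dimension $4$ they decide it when there are finitely many eigenflag directions, and when the metric is conformal to a product of surfaces. The remaining four-dimensional case is handled there only in an example, and the analysis in higher dimensions is left open. With Salo \cite{AFGS}, they then described the set of LCW's of conformally flat manifolds and of $3$-manifolds, as well as the metrics having several orthogonal LCW's.

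Here we solve the local problem in all dimensions, with the least possible number of derivatives. Let $C$ be the Cotton tensor, regard $W$ as a $(1,3)$ tensor, and put
\[
\Omega=W,\quad d=2\quad\text{if } n\ge4,\qquad\qquad \Omega=C,\quad d=3\quad\text{if } n=3.
\]
The tensor $\Omega$ is conformally invariant and involves $d$ derivatives of $g$. Where $\Omega\neq0$, the metric
\[
\hat g=|\Omega|_g^{2/d}\,g
\]
depends only on the conformal class of $g$. If $\hat\nabla$ is its Levi-Civita connection, then
\[
T_j=(\Omega,\hat\nabla\Omega,\dots,\hat\nabla^{j-d}\Omega),\qquad j\ge d,
\]
is conformally invariant, and its value at $p$ depends only on the $j$-jet of $g$ at $p$. We write $\sigma_v$ for the orthogonal reflection in the hyperplane $v^\perp$.

\begin{defn}\label{def}
A nonzero $v\in T_pM$ is an \emph{eigenflag vector of order $j$} if $\sigma_v$ fixes $T_j(p)$. These vectors, together with $0$, form the set $\cE_j(p)$. If $\Omega(p)=0$ we put $\cE_j(p)=T_pM$. A \emph{block} of $\cE_j(p)$ is a maximal nonzero linear subspace contained in it.

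A point $p$ is \emph{regular} if $\Omega$ vanishes near $p$, or if $\Omega(p)\ne0$ and, for each $d\le j\le\max(n,5)$, the blocks of $\cE_j$ form near $p$ a finite (possibly empty) family of mutually orthogonal smooth distributions.
\end{defn}

We will see that the eigenflag vectors of Theorem \ref{AFGR} are those of the lowest order $j=d$. Our main result is the following.

\begin{thm}\label{THM}
Let $(M,g)$ be a Riemannian manifold of dimension $n\ge3$, and let
\[
N=4\ \text{ if } n=3,\qquad N=5\ \text{ if } n=4,\qquad N=n\ \text{ if } n\ge5.
\]
The regular points form an open and dense subset of $M$, and:
\begin{enumerate}
\item if $\varphi$ is an LCW near any point $p$, then $\nabla\varphi(p)\in\cE_j(p)$ for all $j$;
\item if $p$ is regular, then $g$ admits an LCW near $p$ if and only if $\cE_N(p)\neq\{0\}$.
\end{enumerate}
\end{thm}

For a given metric fewer derivatives may be enough. For instance, if $n\ge4$ and $W$ has finitely many eigenflag directions, then $W$ and $\hat\nabla W$ suffice (Proposition \ref{prop:main}). The proof also produces all the weights. For conformally flat metrics they are listed in \cite{DKSU,AFGS}, so we state the other case.

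\begin{thm}\label{all}
Let $p$ be a regular point with $\Omega(p)\ne0$, and let $E^1,\dots,E^r$ be the blocks of $\cE_{\max(n,5)}$. Then $p$ has a connected neighborhood $B\times F_1\times\dots\times F_r$ on which
\[
\hat g=g_B+f_1^2\,g_{F_1}+\dots+f_r^2\,g_{F_r},\qquad f_i\in C^\infty(B),
\]
where $TF_i=E^i$ and each $F_i$ has constant curvature. The LCW's on this neighborhood are exactly the functions $\psi$ of a single factor $F_i$, without critical points, for which $|\nabla\psi|^{-2}\nabla\psi$ is a Killing field of $F_i$. Every nonzero vector of $E^i_p$ is the gradient at $p$ of a local LCW.
\end{thm}

The criterion can be condensed into one equation.

\begin{thm}\label{scalar}
For each $n\ge3$ there is an $O(n)$-invariant polynomial $\cI(g)$ in the components of $\Omega,\nabla\Omega,\dots,\nabla^{N-d}\Omega$, and an integer $m$, such that $\cI(\lambda^2g)=\lambda^{-m}\cI(g)$ for every positive function $\lambda$, and
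\[
\cI(g)(p)=0\iff\cE_N(p)\ne\{0\}.
\]
Consequently, $g$ admits an LCW near every point of a dense subset of $M$ if and only if $\cI(g)\equiv0$. It admits an LCW on some nonempty open set if and only if $\cI(g)$ vanishes on some nonempty open set.
\end{thm}

We obtain $\cI$ by elimination and do not write it explicitly; in computations it is easier to use Definition \ref{def}. The same argument shows that the Weyl tensors having an eigenflag vector form a real algebraic set, a point left open in \cite[Section 6]{AFGR}.

Finally, the order $N$ cannot be lowered and the restriction to a dense set cannot be removed, whatever condition on the jets of the metric is used.

\begin{thm}\label{sharp}
Let $n\ge3$.
\begin{enumerate}
\item There is a real analytic metric in dimension $n$ that has no LCW on any open set, although its $(N-1)$-jet at every point is the $(N-1)$-jet of a metric with an LCW.
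\item There is a smooth metric on $\R^n$ that has an LCW near every point outside a hyperplane and near no point of that hyperplane, although its Taylor series at every point is that of a metric with an LCW.
\end{enumerate}
\end{thm}

\begin{rem}
Several ideas below come from elsewhere. Invariance of the Weyl tensor under a reflection is the Riemannian version of the ``purely electric'' condition of Hervik, Ortaggio and Wylleman \cite{HOW}. Following the isotropy groups of successive derivatives of the curvature is the method of Cartan and Singer \cite{Singer}. The case of two-dimensional blocks that forces $N\ge5$ for $n\ge4$ is the exceptional case in the rigidity theorem of He, Petersen and Wylie \cite[Theorem C]{HPW}. Theorem \ref{scalar} is in the spirit of the sharp obstructions to conformally Einstein metrics of Gover and Nurowski \cite{GN}.
\end{rem}

\section{Tensors and reflections in conformal geometry}\label{tensors}

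\subsection{Notation and standard facts}
We normalize the curvature tensor so that $R(x,y,x,y)$ is the sectional curvature for orthonormal $x,y$. The Schouten, Weyl and Cotton tensors are given by
\begin{gather*}
S=\frac1{n-2}\Big(\Ric-\frac{\scal}{2(n-1)}\,g\Big),\qquad R=W+S\owedge g,\\
C(x,y,z)=(\nabla_xS)(y,z)-(\nabla_yS)(x,z).
\end{gather*}
If $n=3$, then $CY$ is obtained by applying the Hodge star to the first two entries of $C$. We identify vectors with covectors, and $x\w y$ with the skew endomorphism $z\mapsto\ip xzy-\ip yzx$. Skew endomorphisms $\zeta$ act on tensors as derivations, written $\zeta\cdot T$.

We need two formulas for products. If $\Sigma$ is a surface of curvature $K$ with orthonormal frame $e_1,e_2$, then on $\Sigma\times L$
\begin{equation}\label{Wprod}
W(e_1,e_2,e_1,e_2)=\frac{n-3}{n-1}\,K+\frac{\scal_L}{(n-1)(n-2)}.
\end{equation}
On $\R\times\Sigma$, the tensor $CY$ is a fixed nonzero multiple of the symmetric product $dt\odot *dK$ \cite[Section 5.1]{AFGR}.

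Next consider a metric $h(y)+f(t,y)^2dt^2$. Put $v=f^{-1}\partial_t$, $\theta=d_y\log f$ and $H=f^{-1}\Hess_hf$. For vector fields $a,b,c$ in the $y$ variables that do not depend on $t$,
\begin{gather}
\nabla_ab=\nabla^h_ab,\qquad\nabla_av=0,\qquad\nabla_vv=-\theta,\qquad\nabla_va=\theta(a)v,\label{conn}\\
R|_{v^\perp}=R^h,\qquad R(v,a,b,c)=0,\qquad R(v,a,v,b)=-H(a,b).\label{curv}
\end{gather}

A distribution $E$ is \emph{umbilical} if there is a section $\eta$ of $E^\perp$ such that the $E^\perp$ component of $\nabla_ee'$ is $\ip e{e'}\eta$ for all sections $e,e'$ of $E$. This property is conformally invariant and implies integrability. Such an $E$ is \emph{totally geodesic} if $\eta=0$, and \emph{spherical} if $\nabla_e\eta\in E$ for all $e\in E$. We use two classical results.

\begin{thm}[Hiepko \cite{Hiepko}; see also \cite{Nolker}]\label{Hiepko}
Let $E^1,\dots,E^r$ be mutually orthogonal spherical distributions such that each $(E^i)^\perp$ is totally geodesic. Then locally $g=g_B+\sum f_i^2g_{F_i}$, with $TF_i=E^i$ and $f_i\in C^\infty(B)$.
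\end{thm}

Here $B$ may be a point, in which case this is the local de Rham theorem. Conversely, the fibers of a warped product are spherical and their orthogonal complement is totally geodesic.

\begin{thm}[Brinkmann \cite{Brinkmann}]\label{Brinkmann}
If $\Hess_hw=\mu h$ for some function $\mu$ and $dw(y_0)\ne0$, then near $y_0$ we have $h=ds^2+\beta(s)^2g_L$ and $w=w(s)$.
\end{thm}

We will also use the following observation several times.

\begin{lem}\label{lem:vertical}
A conformal Killing field $X$ of $g=g_L+f^2g_F$, where $f\in C^\infty(L)$ and $\dim L\ge1$, that is everywhere tangent to $F$ is locally a Killing field of $F$.
\end{lem}
\begin{proof}
The tensor $\Lie_Xg$ vanishes on $TL\times TL$, so it vanishes identically. Its mixed components say that $X$ is independent of the point of $L$, and the remaining ones say that $\Lie_Xg_F=0$.
\end{proof}

\subsection{Reflections that fix a tensor}
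For a finite list $T$ of tensors on a Euclidean space $V$, let $\cE(T)$ consist of $0$ and the vectors $v$ with $\sigma_vT=T$. Blocks are defined as before. For a subspace $E$, let $O(E)$ be the group of isometries of $V$ that fix $E^\perp$ pointwise. It is generated by reflections, so $E\subset\cE(T)$ if and only if $O(E)$ fixes $T$.

\begin{lem}\label{lem:alg}
Let $E\subset\cE(T)$ be a subspace.
\begin{enumerate}
\item If $0\ne v\in E$ and $(v\w x)\cdot T=0$, then $E+\R x\subset\cE(T)$.
\item If $E$ is a block, then $\zeta\mapsto\zeta\cdot T$ is injective on $E\w E^\perp$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $\Lambda^2E$ annihilates $T$, we may assume $x\perp E$. Conjugating by $O(E)$ shows that $E\w x$ annihilates $T$, and hence so does $\Lambda^2(E+\R x)$. Thus $T$ is fixed by $SO(E+\R x)$ and by $\sigma_v$, which generate $O(E+\R x)$.

(2) Suppose $\zeta=\sum e_i\w x_i$ annihilates $T$, where $(e_i)$ is an orthonormal basis of $E$ and $x_i\perp E$. Then so does $\zeta-\sigma_{e_i}\zeta\sigma_{e_i}=2e_i\w x_i$. By (1) and maximality, $x_i=0$.
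\end{proof}

\begin{lem}\label{lem:first}
If $\Omega(p)\ne0$, the nonzero vectors of $\cE_d(p)$ are the eigenflag vectors of Theorem \ref{AFGR}. The blocks of $\cE_d(p)$ are mutually orthogonal and have dimension at most $n-2$.
\end{lem}
\begin{proof}
Let $n=3$. A reflection changes the sign of the Hodge star, so $\sigma_v$ fixes $C$ if and only if it changes the sign of $CY$. This means that $CY=v\odot e$ with $e\perp v$, which is the condition in Theorem \ref{AFGR}. By uniqueness of the factorization of this quadratic form, $\cE_3(p)$ is then $\R v\cup\R e$.

Let $n\ge4$. The $(-1)$-eigenspace of $\sigma_v$ on bivectors is $v\w v^\perp$. So the symmetric operator $W$ commutes with $\sigma_v$ if and only if it preserves $v\w v^\perp$.

Suppose $v,v'\in\cE_2(p)$ make an angle $\vartheta\in(0,\pi/2)$. Then $W$ is fixed by the rotation $\sigma_v\sigma_{v'}$, of angle $2\vartheta$. The circle of rotations of the plane spanned by $v,v'$ acts on bivectors with weights $0,\pm1$, and hence on $S^2(\Lambda^2)$ with weights $0,\pm1,\pm2$. Since $e^{2i\vartheta}\ne1\ne e^{4i\vartheta}$, the tensor $W$ has weight zero, that is, $(v\w v')\cdot W=0$. By Lemma \ref{lem:alg}(1), a vector of $\cE_2(p)$ that is not orthogonal to a block must lie in it. Hence distinct blocks are orthogonal.

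Finally, suppose $O(v^\perp)$ fixes $W$ for some $v\neq0$. The form $W(v,\cdot,v,\cdot)$ on $v^\perp$ is both scalar and traceless, so it is zero. The components with exactly one entry $v$ vanish because $-\mathrm{Id}$ on $v^\perp$ changes their sign. The restriction of $W$ to $v^\perp$ then has constant curvature and zero trace. So $W=0$, a contradiction.
\end{proof}

\subsection{The effect of one more derivative}
Let $E$ be a smooth distribution. Let $D$ be the metric connection obtained by projecting $\nabla$ onto $E$ and $E^\perp$, and write $\nabla_y=D_y+\xi_y$, so that $\xi_y\in E\w E^\perp$. Let $\iota\in O(E)$ be the map equal to $-\mathrm{Id}$ on $E$. If $T$ is a list of tensor fields fixed by $O(E)$ at every point, then
\begin{equation}\label{split}
\nabla_yT=D_yT+\xi_y\cdot T.
\end{equation}
Here $D_yT$ is fixed by $O(E)$, because $D$-parallel transport preserves $E$, while $\xi_y\cdot T$ changes sign under $\iota$. For $x\in E^\perp$, define an endomorphism $A_x$ of $E$ by $\ip{A_xe}{e'}=\ip{\nabla_ee'}{x}$.

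\begin{lem}\label{lem:step}
Suppose that $E$ is a block of $\cE(T)$ at every point, and let $0\ne v\in E_p$. Then $\sigma_v$ fixes $\nabla T(p)$ if and only if the following hold at $p$:
\begin{enumerate}
\item $D_vT=0$;
\item $\ip{\nabla_xx'}v=0$ for all sections $x,x'$ of $E^\perp$;
\item $v$ is an eigenvector of $A_x$ and of $A_x^t$ for all $x\in E^\perp$.
\end{enumerate}
Hence $E_p\cap\cE(T,\nabla T)$ is a finite union of mutually orthogonal subspaces. If $E\subset\cE(T,\nabla T)$ at every point, then $E$ is umbilical and $E^\perp$ is totally geodesic.
\end{lem}
\begin{proof}
Write $\sigma=\sigma_v$. It fixes $\nabla T$ if and only if $\sigma(\nabla_yT)=\nabla_{\sigma y}T$ for all $y$. Use \eqref{split} and separate the parts that are even and odd under $\iota$, which commutes with $\sigma$. We get
\[
D_yT=D_{\sigma y}T,\qquad(\sigma\xi_y\sigma-\xi_{\sigma y})\cdot T=0.
\]
The first equation is (1). By Lemma \ref{lem:alg}(2), the second means $\sigma\xi_y\sigma=\xi_{\sigma y}$. For $y\in E^\perp$ this is (2). For $y\in E$ it says that $\sigma$ commutes with every $A_x$, which is (3).

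Conditions (1) and (2) define a subspace of $E_p$. Group the vectors of this subspace that satisfy (3) according to the eigenvalues $\lambda(x)$ of the maps $A_x$, which are also their eigenvalues for $A_x^t$. Each group is a subspace. Different groups are orthogonal, because $\ip{A_xv}{v'}=\ip v{A_x^tv'}$. If all of $E$ satisfies (2) and (3), then $E^\perp$ is totally geodesic and each $A_x$ is scalar.
\end{proof}

\begin{lem}\label{lem:regular}
The regular points form an open and dense set.
\end{lem}
\begin{proof}
Openness is clear. The boundary of $\{\Omega=0\}$ is nowhere dense, so it suffices to find a regular point in each nonempty open set $U$ on which $\Omega\ne0$. We shrink $U$ once for each $j=d,\dots,\max(n,5)$. Suppose the blocks of $\cE_i$, $i<j$, are already mutually orthogonal smooth distributions on $U$. By Lemma \ref{lem:first} if $j=d$, and by Lemma \ref{lem:step} for $\hat g$ if $j>d$, the blocks of $\cE_j(q)$ are mutually orthogonal at each $q\in U$.

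In a local $\hat g$-orthonormal frame, $T_j$ is a smooth map into a representation of $O(n)$. We use two consequences of the slice theorem \cite[Chapter 2]{DK}. First, the stabilizers of vectors close to a given one are conjugate to subgroups of its stabilizer. Second, the vectors with stabilizer conjugate to a given group $\Gamma$ form a submanifold, and the stabilizer defines a smooth map from it to the quotient of $O(n)$ by the normalizer of $\Gamma$.

Choose a point of $U$ where the stabilizer of $T_j$ has the least dimension and, subject to this, the fewest components. Near that point all the stabilizers are conjugate, and after a smooth change of frame they are equal. In the new frame the blocks of $\cE_j$ are constant, so they are smooth distributions.
\end{proof}

\section{Proof of Theorem \ref{THM} in dimensions $n\ge4$}\label{sec:high}

Part (1) holds for a simple reason in every dimension. In the coordinates of Theorem \ref{DKSU}, the map $(t,y)\mapsto(2t(p)-t,y)$ is conformal and fixes $p$, and its differential there is $\sigma_{\nabla\varphi(p)}$. If $\Omega(p)\ne0$, it preserves $\hat g$ and every $T_j$.

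If $\Omega$ vanishes near $p$, then $g$ is conformally flat there and has LCW's. So in this section and the next we assume that $\Omega\ne0$, and we replace $g$ by $\hat g$.

The idea is to follow the block containing a given vector as the order increases. Its dimension cannot drop more than $n-3$ times, and we show that a warped product appears when it stops dropping.

\subsection{Blocks of dimension at least two}

\begin{lem}\label{lem:fiber}
Let $n\ge4$, and let $E\subset\cE_3$ be a smooth distribution of rank at least $2$ such that $E$ and $E^\perp$ are umbilical. Then locally $g=g_L+f^2g_F$, where $f\in C^\infty(L)$, $TF=E$ and $F$ has constant curvature. In particular, $E\subset\cE_j$ for all $j$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:first}, $E^\perp$ has rank at least $2$. Since $\iota$ fixes $\nabla W$, formula \eqref{split} gives
\begin{equation}\label{par}
\xi_x\cdot W=0\quad(x\in E^\perp),\qquad\qquad D_eW=0\quad(e\in E).
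\end{equation}
Let $\eta\in E^\perp$ and $\eta'\in E$ be the mean curvature vectors of $E$ and $E^\perp$. Then $\xi_x=x\w\eta'$ for $x\in E^\perp$. If $\eta'\ne0$ at some point, \eqref{par} and Lemma \ref{lem:alg}(1) make the whole tangent space a block of $\cE_2$, which is impossible. So $E^\perp$ is totally geodesic.

Let $x,x'\in E^\perp$ be orthonormal and let $e\in E$. The Codazzi equation gives $R(x,x',x,e)=0$, and $W(x,x',x,e)=0$ because $\iota$ fixes $W$. Therefore $S(x',e)=(S\owedge g)(x,x',x,e)=0$. Thus $\iota$ fixes $S$, and so it fixes $R$. For orthonormal $e,e'\in E$, the Codazzi equation for the leaves of $E$ now gives
\[
\ip{\nabla_{e'}\eta}x=\pm R(e,e',e,x)=0.
\]
Hence $E$ is spherical, and $g=g_L+f^2g_F$ by Theorem \ref{Hiepko}.

Consider the product metric $g'=f^{-2}g_L+g_F$, with tensors $R',S',W'$. For a $g'$-unit vector $x\in E^\perp$ and $e,e'\in E$ we have
\[
W'(e,x,e',x)=-S'(e,e')-S'(x,x)\,g_F(e,e').
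\]
Since $O(E)$ fixes $W'$, the restriction $S'|_E$ is scalar. Then $R^F=(W'+S'\owedge g')|_E$ is fixed by $O(E)$, so the sectional curvature $K$ of $F$ depends only on the point. If $\dim F\ge3$, it is constant by Schur's lemma. If $\dim F=2$, then \eqref{Wprod} shows that the value of $W$ on a $g$-orthonormal basis of $E$ is $\frac{n-3}{n-1}f^{-2}K$ plus a function on $L$. By \eqref{par} this value is constant along $E$, so $K$ is constant again.

Finally, the local isometries of $F$ that fix a point are local isometries of $g$, and their differentials give all of $O(E)$. So $O(E)$ fixes every $T_j$.
\end{proof}

\subsection{Blocks of dimension one}
This subsection is valid for all $n\ge3$. Suppose that a unit vector field $v$ spans a block of both $\cE_j$ and $\cE_{j+1}$, for some $j\ge d$. By Lemma \ref{lem:step}, $v^\perp$ is totally geodesic. Take coordinates in which $t$ is constant on the leaves of $v^\perp$ and $y$ is constant on the integral curves of $v$. Then
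\[
g=h(y)+f(t,y)^2dt^2,\qquad v=f^{-1}\partial_t.
\]
Complete $v$ to an orthonormal frame with vector fields $e_a$ independent of $t$. A dot will denote the $t$-derivative of the components of a tensor in this frame. Put
\[
\alpha=\dot\theta=\partial_t\,d_y\log f .
\]
If $\alpha\equiv0$, then $f=f_1(t)f_2(y)$. After reparametrizing $t$, the metric $g$ is then a warped product with one-dimensional fibers tangent to $v$.

\begin{lem}\label{lem:line}
In this situation the following hold.
\begin{enumerate}
\item For $d\le i\le j$ we have $\dot T_i=0$. Moreover, $v(q)\in\cE_{i+2}(q)$ if and only if $(\alpha\w v)\cdot T_i=0$ at $q$.
\item Fix $t_0$, and let $f_0=f(t_0,\cdot)$, $h_0=f_0^{-2}h$ and $G=f/f_0$, so that $g$ is conformal to $h_0+G^2dt^2$. Then $\Hess_{h_0}G(t,\cdot)=\mu(t,\cdot)\,h_0$ for some function $\mu$.
\item If $\alpha(t_0,y_0)\ne0$, then near $y_0$ we have $h_0=ds^2+\beta(s)^2g_L$, and $\alpha(t_0,\cdot)$ is a multiple of $ds$.
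\end{enumerate}
\end{lem}
\begin{proof}
(1) For $E=\R v$, formula \eqref{conn} gives $D_vT=f^{-1}\dot T$, $\xi_v=\theta\w v$ and $\xi_{e_a}=0$. In particular $\sigma_v\xi_y\sigma_v=\xi_{\sigma_vy}$ for all $y$. Let $T$ be any tensor field fixed by $\sigma_v$. By \eqref{split}, $\sigma_v$ fixes $\nabla T$ at a point if and only if $\dot T=0$ there. This gives $\dot T_i=0$ for $i\le j$. It follows that $\nabla_{e_a}T_i$ is independent of $t$ and that $\nabla_vT_i=(\theta\w v)\cdot T_i$. Hence
\[
\partial_t(\nabla T_i)=v\otimes\big((\alpha\w v)\cdot T_i\big).
\]
Now apply the same criterion to $T=\nabla T_i$.

(2) We first show that the traceless part $H^\circ$ of $H$ is independent of $t$. Write $\equiv$ for equality of symmetric forms on $v^\perp$ modulo multiples of $h$. By \eqref{curv}, $(n-2)S\equiv\Ric^h-H$ on $v^\perp$, and $S(v,e_a)=0$. If $n\ge4$, then
\[
W(v,\cdot,v,\cdot)\equiv-H-S\equiv-\frac{n-3}{n-2}\,H-\frac1{n-2}\Ric^h,
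\]
and $\dot W=0$ gives the claim. If $n=3$, then \eqref{conn} gives $C(v,e_a,e_b)=f^{-1}\dot S(e_a,e_b)$. This vanishes because $\sigma_v$ fixes $C$, and the claim follows again. The transformation law of the Hessian now yields
\begin{align*}
\Hess_{h_0}G&\equiv\Hess_hG+f_0^{-1}(df_0\otimes dG+dG\otimes df_0)\\
&=G\,\big(H(t,\cdot)-H(t_0,\cdot)\big)\equiv0 .
\end{align*}

(3) The function $w=\partial_tG(t_0,\cdot)$ satisfies $dw=\alpha(t_0,\cdot)$, and $\Hess_{h_0}w\equiv0$ by (2). Apply Theorem \ref{Brinkmann}.
\end{proof}

\subsection{End of the proof}

\begin{prop}\label{prop:main}
Let $n\ge4$, and let $p$ be regular with $W(p)\ne0$. Let $v$ be a nonzero vector in a $k$-dimensional block of $\cE_2(p)$, and put
\[
\nu=3\ \text{ if }k=1,\qquad\qquad\nu=\max(5,k+2)\ \text{ if }k\ge2.
\]
If $v\in\cE_\nu(p)$, then near $p$ the metric $\hat g$ is a warped product whose fibers have constant curvature and are tangent to the block of $\cE_\nu$ through $v$.
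\end{prop}
\begin{proof}
Since $k\le n-2$, we have $\nu\le\max(n,5)$. For $2\le j\le\nu$, let $E_j$ be the block of $\cE_j$ through $v$. It is a smooth distribution near $p$; call its rank $k_j$. By continuity and the orthogonality of the blocks, $E_2\supset E_3\supset\dots\supset E_\nu$ on a neighborhood of $p$.

\emph{Case 1: $k_j=k_{j+1}\ge2$ for some $2\le j<\nu$.} By Lemma \ref{lem:step}, $E_j$ is umbilical and $E_j^\perp$ is totally geodesic. Also $E_j=E_{j+1}\subset\cE_3$. Lemma \ref{lem:fiber} gives the warped product, and shows that $E_\nu=E_j$.

\emph{Case 2: $k=1$.} Extend $v$ to a vector field spanning $E_2=E_3$, and use Lemma \ref{lem:line} with $j=2$. We must show that $\alpha\equiv0$. Suppose $\alpha\ne0$ at $q=(t_0,y_0)$. Since $G(t_0,\cdot)=1$, formula \eqref{curv} shows that $h_0+G^2dt^2$ has the same curvature tensor at $q$ as $h_0+dt^2$. By Lemma \ref{lem:line}(3), the latter metric is conformal to the product $\beta^{-2}(ds^2+dt^2)+g_L$. Hence $\cE_2(q)$ contains the plane spanned by $\partial_s$ and $\partial_t$, which contradicts $k=1$.

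\emph{Case 3: $k\ge2$, and Case 1 does not occur.} The ranks decrease strictly until they reach $1$, so $k_j\le\max(1,k+2-j)$. Therefore
\[
k_{\nu-2}\le2,\qquad k_{\nu-1}=k_\nu=1.
\]
Extend $v$ to a vector field spanning $E_\nu$, and use Lemma \ref{lem:line} with $j=\nu-1$. It gives $(\alpha\w v)\cdot T_{\nu-2}=0$, so $\alpha\in E_{\nu-2}$ by Lemma \ref{lem:alg}(1).

Suppose $\alpha\ne0$ at $q=(t_0,y_0)$. Then $E_{\nu-2}$ is spanned by $v$ and $\alpha$ near $q$. Since $\dot T_{\nu-2}=0$, this block is independent of $t$ in our frame, and so is the line $\R\alpha$. By Lemma \ref{lem:line}(3), $\alpha(t,\cdot)$ is a multiple of $ds$ for all $t$ near $t_0$. As $d_y\log G=\int_{t_0}^t\alpha\,dt$, the function $G$ depends only on $t$ and $s$. Thus near $q$ the metric $g$ is conformal to the product
\[
\beta(s)^{-2}\big(ds^2+G(t,s)^2dt^2\big)+g_L ,
\]
whose first factor is tangent to $E_{\nu-2}$. So $E_{\nu-2}$ and its orthogonal complement are umbilical. Moreover $E_{\nu-2}\subset\cE_3$, because $\nu\ge5$. Lemma \ref{lem:fiber} gives $E_{\nu-2}\subset\cE_{\nu-1}$, which contradicts $k_{\nu-1}=1$. Hence $\alpha\equiv0$.
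\end{proof}

\begin{proof}[Proof of Theorem \ref{THM} for $n\ge4$]
It remains to find an LCW when $p$ is regular and $0\ne v\in\cE_N(p)$. Here $N=\max(n,5)\ge\nu$. So Proposition \ref{prop:main} gives $g=g_L+f^2g_F$, with $F$ of constant curvature and $v$ tangent to $F$. In Fermi coordinates around the geodesic of $F$ tangent to $v$, we have $g_F=g_1+c^2dt^2$, with $g_1$ and $c$ independent of $t$. Then
\begin{equation}\label{fermi}
g=(fc)^2\big(dt^2+(fc)^{-2}(g_L+f^2g_1)\big).
\end{equation}
Thus $t$ is an LCW, and its gradient at $p$ is a multiple of $v$.
\end{proof}

\section{The 3-dimensional case and the set of all weights}

\subsection{Proof of Theorem \ref{THM} for $n=3$}
Let $p$ be regular, with $C(p)\ne0$ and $\cE_4(p)\neq\{0\}$. By Lemma \ref{lem:first}, all blocks are lines. So near $p$ there is a unit vector field $v$ spanning a block of both $\cE_3$ and $\cE_4$, and Lemma \ref{lem:line} applies with $j=3$. Together with Lemma \ref{lem:alg}(2), it gives
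\begin{equation}\label{five}
v(q)\in\cE_5(q)\iff\alpha(q)=0.
\end{equation}

If $\alpha(p)=0$, then $v\in\cE_5$ on a neighborhood of $p$, by regularity. So $\alpha\equiv0$ there, and \eqref{fermi} provides an LCW.

Suppose now that $\alpha(p)\ne0$, where $p=(t_0,y_0)$. We will find an LCW in another direction. By Lemma \ref{lem:line}, $g$ is conformal to
\[
g'=h_0+G^2dt^2,\qquad h_0=ds^2+\beta(s)^2dz^2,\qquad\Hess_{h_0}G=\mu h_0.
\]
The curvature of $h_0$ is a function $K(s)$. By \eqref{curv}, the Ricci tensor of $g'$ equals $(K-\mu/G)h_0$ on $v^\perp$, and the scalar curvature is $2K-4\mu/G$. So the Schouten tensor equals $\frac12Kh_0$ on $v^\perp$. The leaves of $v^\perp$ are totally geodesic for $g'$, and hence
\[
2\,C(a,b,c)=dK(a)\,h_0(b,c)-dK(b)\,h_0(a,c),\qquad a,b,c\perp v.
\]
Since $C$ is traceless and fixed by $\sigma_v$, these components determine it. As $C(p)\ne0$, we get $K'(s)\ne0$ near $p$.

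Taking the divergence of $\Hess_{h_0}G=\mu h_0$ gives $d_y\mu=2\,d_y\mu+K\,d_yG$, that is, $d_y\mu=-K\,d_yG$. Differentiating again gives $dK\w d_yG=0$. Therefore $G$ depends only on $t$ and $s$, and
\[
g'=\beta^2\big(dz^2+\beta^{-2}(ds^2+G^2dt^2)\big).
\]
So $z$ is an LCW. \qed

\subsection{Proof of Theorem \ref{all}}
Each $E^i$ is tangent to the fibers of a warped product decomposition of $\hat g$ with fibers of constant curvature. For $n\ge4$ this is Proposition \ref{prop:main}; the block of $\cE_\nu$ found there lies in every $\cE_j$, so it equals $E^i$. For $n=3$ it follows from \eqref{five}. Thus $E^i$ is spherical and $(E^i)^\perp$ is totally geodesic, and Theorem \ref{Hiepko} gives the stated form of $\hat g$.

Let $\varphi$ be an LCW on the product neighborhood. By Theorem \ref{THM}(1) and connectedness, $\nabla\varphi$ lies in a single $E^i$. So $\varphi$ is a function $\psi$ on $F_i$. The conformal Killing field $|\nabla\varphi|^{-2}\nabla\varphi$ coincides with the field $|\nabla\psi|^{-2}\nabla\psi$ computed on $F_i$, which is therefore a Killing field by Lemma \ref{lem:vertical}. Conversely, a Killing field of $F_i$ is a Killing field of $\hat g$, so each such $\psi$ is an LCW by Theorem \ref{DKSU}. The last assertion follows from \eqref{fermi}. \qed

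\section{Examples of manifolds without LCW's}

In this section we prove Theorem \ref{sharp}. The main examples are the metrics
\[
g_\gamma=|dz|^2+e^{2\ip z{\gamma(u)}}du^2,\qquad(z,u)\in\R^{n-1}\times\R,
\]
where $\gamma$ is a smooth curve in $\R^{n-1}$. They are modeled on the metrics of conullity two of Sekigawa and of Kowalski, Tricerri and Vanhecke; see \cite{BKV}.

\begin{lem}\label{lem:gamma}
Let $n\ge4$. Suppose that $\gamma$ never vanishes and that $(|\gamma|^2)'(u)\ne0$ for $u\ne0$. If $g_\gamma$ has an LCW near $(z_0,u_0)$, then some linear hyperplane contains $\gamma(u)$ for all $u$ near $u_0$.
\end{lem}
\begin{proof}
In \eqref{curv} we have $R^h=0$ and $H=\gamma\otimes\gamma$. So the curvature tensor is that of the product of a flat space with a surface of curvature $-|\gamma|^2$, tangent to the plane $\Pi$ spanned by $\gamma(u)$ and $\partial_u$. By \eqref{Wprod}, $W\ne0$. By Lemma \ref{lem:first}, the blocks of $\cE_2$ are $\Pi$ and $\Pi^\perp$.

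Let $X=Y+b\,\partial_u$, with $Y\in\R^{n-1}$, be the nowhere vanishing conformal Killing field of an LCW on a small box around $(z_0,u_0)$. Write $\Lie_Xg_\gamma=2\rho\,g_\gamma$. The field $X$ lies everywhere in $\Pi^\perp$ or everywhere in $\Pi$.

In the first case $b=0$. In the second case $Y=a\gamma$ for some function $a$, and $\partial_ia\,\gamma_j+\partial_ja\,\gamma_i=2\rho\,\delta_{ij}$. The left side has rank at most $2<n-1$, so $\rho=0$. Then $X$ preserves the scalar curvature $-2|\gamma(u)|^2$, and again $b=0$.

With $b=0$, the mixed components of $\Lie_Xg_\gamma$ give $\partial_uY=0$. So for $u$ near $u_0$ the vector $\gamma(u)$ is always orthogonal, or always parallel, to the fixed nonzero vector $Y(z_0)$.
\end{proof}

\subsection{The order $N$ is optimal}

\subsubsection*{Dimensions $n\ge5$}
Take $\gamma(u)=(1,u,\dots,u^{n-2})$. By Lemma \ref{lem:gamma}, $g_\gamma$ has no local LCW.

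Fix $p=(z_0,u_0)$. Choose a unit vector $v$ with $\ip v{\gamma(u)}=c\,(u-u_0)^{n-2}$ for some constant $c$. Use the coordinates $x=(t,y,\tau)$ centered at $p$ given by $z=z_0+tv+y$, $y\perp v$, and $\tau=u-u_0$. Put $A=e^{2\ip{z_0}{\gamma(u_0)}}$ and
\[
g_1=dt^2+|dy|^2+e^{2\ip{z_0+y}{\gamma(u_0+\tau)}}d\tau^2 .
\]
Then $t$ is an LCW for $g_1$, and
\[
g_\gamma=g_1+2cA\,t\,\tau^{n-2}d\tau^2+O(|x|^n).
\]
The local diffeomorphism $\Phi(t,y,\tau)=(t+b\tau^n,\ y,\ \tau+a\,t\tau^{n-1})$ satisfies
\[
\Phi^*g_1=g_1+2(nb+aA)\,\tau^{n-1}dt\,d\tau+2(n-1)aA\,t\,\tau^{n-2}d\tau^2+O(|x|^n).
\]
With $a=c/(n-1)$ and $b=-aA/n$, the metrics $\Phi^*g_1$ and $g_\gamma$ have the same $(n-1)$-jet at $p$.

\subsubsection*{Dimension $4$}
Let $\Sigma$ be the quadrant $s,t>0$ with the metric
\[
ds^2+G(s,t)^2dt^2,\qquad G=s^2+t/s.
\]
Its curvature is $K=-G_{ss}/G=-2/s^2$. A local Killing field preserves $K$, hence $s$, and hence also
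\[
\Delta s=\frac{G_s}G=\frac{2s^3-t}{s(s^3+t)}.
\]
The functions $s$ and $\Delta s$ have independent differentials, so the field is zero.

On $\Sigma\times\Sigma$ we have $W\ne0$ by \eqref{Wprod}, and the blocks of $\cE_2$ are the tangent planes of the two factors. By Lemma \ref{lem:vertical}, $\Sigma\times\Sigma$ has no local LCW. (This step is the criterion of \cite{AFG} for products of surfaces.)

On the other hand, at a point $(s_0,t_0)$ the tensors $K$, $dK=K'ds$ and
\[
\Hess K=K''ds^2+K'GG_s\,dt^2
\]
are the same as those of the surface of revolution $\Sigma'$ with metric $ds^2+G(s,t_0)^2dt^2$. They determine the $4$-jet of the metric in normal coordinates. So at each point $\Sigma\times\Sigma$ has the $4$-jet of some $\Sigma'\times\Sigma$, and $t$ is an LCW for this product.

\subsubsection*{Dimension $3$}
A unimodular Lie group with $\det CY=0$ and no LCW was found in \cite[Theorem 1.6]{AFGS}; we recall the computation. Take a left-invariant orthonormal frame with
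\[
[e_2,e_3]=6e_1,\qquad[e_3,e_1]=-4e_2,\qquad[e_1,e_2]=5e_3.
\]
Then $\nabla_{e_i}e_j=\mu_i\,e_i\times e_j$, with $(\mu_1,\mu_2,\mu_3)=(-\frac52,\frac{15}2,-\frac32)$. The tensors $\Ric$ and $CY$ are diagonal, with
\[
\Ric_{33}=2\mu_1\mu_2,\qquad CY_{33}=2\mu_1^2(\mu_3-\mu_2)+2\mu_2^2(\mu_3-\mu_1),
\]
and cyclically. Thus $CY=\frac{315}2\operatorname{diag}(-1,1,0)$, and the eigenflag directions are $e_1\pm e_2$. Their orthogonal complements are nowhere integrable, because $\ip{[e_3,e_1\mp e_2]}{e_1\pm e_2}=\pm2$. So there is no local LCW.

At any point $p$, the tensor $CY$ is the symmetric product of two orthogonal vectors. Hence it is also the Cotton--York tensor of some product $\R\times\Sigma$ at a point. By conformal changes that do not alter the metric at the point, we can arrange for both metrics that $S$ and the symmetrization of $\nabla S$ vanish there. Then, at the point, $R=0$ and
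\[
3(\nabla_xS)(y,z)=C(x,y,z)+C(x,z,y).
\]
Since $R=S\owedge g$, the two metrics have the same $R$ and $\nabla R$ there, and thus the same $3$-jet in normal coordinates. Undoing the first conformal change completes the proof of Theorem \ref{sharp}(1). \qed

\subsection{Regularity cannot be dropped}
Let $\chi(u)=e^{-1/u}$ for $u>0$ and $\chi(u)=0$ for $u\le0$. Take
\[
\gamma(u)=\big(1,u,\dots,u^{n-4},\chi(u),\chi(-u)\big),
\]
where the polynomial entries are absent if $n=3$. On $\{u>0\}$ the function $z_{n-1}$ is an LCW for $g_\gamma$, and on $\{u<0\}$ so is $z_{n-2}$. At the points with $u=0$, replacing the last entry of $\gamma$ by $0$ does not change the Taylor series of $g_\gamma$, and it produces a metric with an LCW. It remains to show that $g_\gamma$ has no LCW near these points.

For $n\ge4$ this follows from Lemma \ref{lem:gamma}, since the entries of $\gamma$ are linearly independent on every interval around $0$.

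Let $n=3$, and let $X$ be the conformal Killing field of such an LCW. On $\{u>0\}$ the metric is the product of the $z_2$ line with the surface $dz_1^2+e^{2z_1\chi(u)}du^2$, whose curvature is $-\chi(u)^2$. So $CY$ is a nonzero multiple of $dz_1\odot dz_2$, and locally $X$ is parallel to $\partial_{z_1}$ or to $\partial_{z_2}$. If $X=a\,\partial_{z_1}$, it is a Killing field of the surface by Lemma \ref{lem:vertical}. The $du^2$ component of the Killing equation then gives $a\chi=0$, which is impossible. Hence $X$ is parallel to $\partial_{z_2}$ for $u>0$. In the same way it is parallel to $\partial_{z_1}$ for $u<0$. So $X$ vanishes at $u=0$, a contradiction. This proves Theorem \ref{sharp}(2). \qed

\section{Proof of Theorem \ref{scalar}}

The algebraic ingredient is the next lemma. It can also be deduced from the algebraicity of the closed isotropy strata of a compact group; see \cite[Theorem 1.2]{ADGK}, where that result is traced back to G.~Schwarz. For reflections there is a short direct proof.

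\begin{lem}\label{lem:algebraic}
Let $\cU$ be a finite direct sum of tensor powers of $\R^n$. Then $Z=\{T\in\cU:\cE(T)\ne\{0\}\}$ is a real algebraic set.
\end{lem}
\begin{proof}
For $v\in\C^n$ with $v\cdot v=1$ (the bilinear product), let $\sigma_vx=x-2(x\cdot v)v$. By Chevalley's theorem, the set of $T\in\cU\otimes\C$ fixed by some $\sigma_v$ is constructible. So its closure $Y$ in the usual topology is a complex algebraic set. Clearly $Z\subset Y\cap\cU$, and it suffices to prove the opposite inclusion.

Let $T\in\cU$ be the limit of complex tensors $T^{(k)}$ with $\sigma_{v_k}T^{(k)}=T^{(k)}$. We can write
\[
v_k=\cosh r_k\,a_k+i\sinh r_k\,b_k,
\]
with $a_k,b_k$ real and orthonormal and $r_k\ge0$. Put $J_k=a_k\w b_k$. Then $v_k=\exp(ir_kJ_k)a_k$, and $\sigma_{a_k}$ anticommutes with $J_k$. Hence $\sigma_{v_k}=\exp(2ir_kJ_k)\,\sigma_{a_k}$.

The operator $iJ_k$ on $\cU\otimes\C$ is Hermitian with integer eigenvalues. Let $\pi^{k}_l$ be the projection onto the eigenspace with eigenvalue $l$. Both $\sigma_{a_k}$ and complex conjugation exchange the eigenspaces of $l$ and $-l$. The invariance of $T^{(k)}$ therefore reads
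\[
e^{-2lr_k}\,\pi^k_lT^{(k)}=\sigma_{a_k}\pi^k_{-l}T^{(k)}.
\]
Pass to a subsequence along which $(a_k,b_k)\to(a,b)$ and $e^{-2r_k}\to\varepsilon\in[0,1]$. The projections depend continuously on $(a_k,b_k)$, so they converge to the projections $\pi_l$ associated with $a\w b$. In the limit,
\[
\pi_0T=\sigma_a\pi_0T,\qquad\qquad\varepsilon^l\,\pi_lT=\sigma_a\pi_{-l}T\quad(l>0).
\]
Since $T$ is real, $|\pi_lT|=|\pi_{-l}T|$. So either $\varepsilon=1$, or $\pi_lT=0$ for all $l\ne0$. In both cases $\sigma_aT=T$.
\end{proof}

Taking $\cU=(\R^n)^{\otimes4}$ and intersecting $Z$ with the space of Weyl tensors, we see that the set $\mathcal{EW}$ of \cite[Theorem 6.1]{AFGR} is real algebraic.

\begin{proof}[Proof of Theorem \ref{scalar}]
Let $\cU$ be the space containing the components of $T_N$ in a $g$-orthonormal frame. Give weight $d+i$ to the summand that contains $\hat\nabla^i\Omega$. Replacing $g$ by $\lambda^2g$ multiplies the components in this summand by $\lambda^{-(d+i)}$.

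The set $Z$ of Lemma \ref{lem:algebraic} contains $0$, and it is invariant under these scalings and under $O(n)$. So it is the zero set of finitely many weighted homogeneous polynomials of positive degree. Raise them to even powers that make their degrees equal, add the results, and average over $O(n)$. We obtain an invariant, weighted homogeneous polynomial $Q\ge0$ whose zero set is $Z$.

The difference $\hat\nabla-\nabla$ is linear in $|\Omega|^{-2}\,\nabla|\Omega|^2$. By induction, the components of $T_N$ are polynomials in $|\Omega|^{-2}$ and the components of $\Omega,\dots,\nabla^{N-d}\Omega$. Thus, for $l$ large enough,
\[
\cI(g)=|\Omega|^{2l}\,Q(T_N)
\]
is a polynomial in the latter components that vanishes wherever $\Omega$ does. It satisfies the transformation law with $m=2ld+\deg Q$, and it vanishes at $p$ exactly when $\cE_N(p)\ne\{0\}$.

By Theorem \ref{THM}, $\cI(g)$ vanishes on every open set that carries an LCW, and there is an LCW near every regular point where it vanishes. Since $\cI(g)$ is continuous and the regular points are dense, the last two assertions follow.
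\end{proof}

\end{document}
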